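\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\area}{\operatorname{area}}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title{Kakeya's needle and planar Besicovitch sets:\\ the limiting constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least area of the $\de$-neighbourhood of a planar Besicovitch set is known to be of order $1/\log(1/\de)$. We prove that it is asymptotic to a constant multiple of this function. The same constant governs the turning of a needle and the sliding of triangles, and it is smaller than the constant of the classical Perron trees.
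\end{abstract}

\tableofcontents

\section{Introduction, and statement of the results}
\label{sect1}

A Besicovitch set is a set $K\subset\R^2$ containing a unit segment of every direction. Its area $|K|$ may vanish \cite{Be}, so one considers its open $\de$-neighbourhood $K_\de$ and the infimum $A(\de)$ of $|K_\de|$ over all such $K$. The product $A(\de)\log\frac1\de$ is bounded from below by C\'ordoba's estimate \cite{Co}, and from above by the trees of Perron and Schoenberg \cite{Pe,Sc}; Keich \cite{Ke} gives a single set that serves for all $\de$. The constants in these bounds differ, and to our knowledge it was not known whether the product converges.

\begin{theorem}[\emph{Besicovitch sets}]\label{th1}
There is a number $c$ such that\footnote{Logarithms are natural throughout.}
\[
\lim_{\de\to0} A(\de)\log\frac1\de=\pi c\,,\qquad
\frac12\le c\le\frac58\log3=0.6866\ldots
\]
Some compact Besicovitch set $K$ satisfies $\liminf_{\de\to0}|K_\de|\log\frac1\de=\pi c$.
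\end{theorem}

Kakeya's problem asks for more, namely a \emph{reversal}: a continuous rigid motion that returns a needle to its place with the ends interchanged. Let $R(\de)$ be the infimum of the areas swept in reversals of a $1\times\de$ rectangle (see \cite{Ta} for this version). Let $N(n)$ be the same infimum for a unit segment that is allowed at most $n$ \emph{moves}, a move being a slide along its own line or a rotation about one of its points. To leading order, continuity of the motion costs nothing.

\begin{theorem}[\emph{turning a needle}]\label{th2}
With the same $c$,
\[
\lim_{\de\to0}R(\de)\log\frac1\de=\lim_{n\to\infty}N(n)\log n=\pi c\,.
\]
\end{theorem}

Now cut a triangle of base $1$ and height $1$ into $n$ triangles, by joining the apex to equally spaced points of the base, and slide the pieces along the line of the base. Let $T(n)$ be the infimum of the area of their union. The problem of estimating $T(n)$ as sharply as possible is stated, and explored by computer, in \cite{GGTW}.

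\begin{theorem}[\emph{sliding triangles}]\label{th3}
With the same $c$,
\[
\lim_{n\to\infty}T(n)\log n=c\,.
\]
\end{theorem}

The classical trees have area $1/(m+2)$ for $n=2^m$ \cite{Sc}. This corresponds to the constant $\log2=0.6931\ldots$, so they are not asymptotically optimal. We express $c$ as an infimum (Prop.~\ref{limit}) but do not find its value. The bound $c\ge\frac12$ is C\'ordoba's, and we do not know whether it is strict.

Prescribing a line by the digits of its slope, as in Sect.~\ref{sect3}, is a known device \cite{Sa,Ke}. We apply it to an arbitrary configuration and then argue as in Fekete's lemma on subadditive sequences. The joins of Sect.~\ref{sect6} are due to P\'al; see \cite{Be}. The three theorems are proved at the end of Sect.~\ref{sect6}.

\section{Single-step operations}
\label{sect2}

\emph{Fans and shadings.}
Points of the plane are written $(t,x)$, and $|\cdot|$ stands for Lebesgue measure on the line or the plane. A \emph{fan} is a family $\ell=(\ell_v)_{0\le v<1}$ of functions
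\[
\ell_v(t)=\ell_v(0)+vt\,;
\]
no regularity in $v$ is required. A \emph{shading} is a family $G=(G_v)_{0\le v<1}$ of Borel subsets of $\R$, only finitely many of them distinct. A single set is treated as a constant shading. We put
\begin{gather*}
U(\ell,G,\de)=\bigcup_{0\le v<1}\{(t,x): t\in G_v,\ |x-\ell_v(t)|<\de\}\,,\\
\area(\ell,G,\de)=|U(\ell,G,\de)|\,,
\end{gather*}
and call $\de$ the \emph{thickness}. The set $U(\ell,G,\de)$ is Borel, since each of the finitely many values of $G_v$ contributes an open set intersected with $G_v\times\R$. It increases with $G$ and with $\de$. Our basic quantity is
\[
F(\de)=\inf_\ell\area(\ell,[0,1],\de)\,.
\]
This is a nondecreasing function, and $2\de\le F(\de)\le\frac12+2\de$.

For $h>0$ and $s\in\R$ the functions $\ell^*_v(t)=h\,\ell_v\bigl(\frac{t-s}h\bigr)$ form a fan, and
\begin{equation}\label{dilate}
\area(\ell^*,s+hG,h\de)=h^2\area(\ell,G,\de)\,.
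\end{equation}

\emph{Two operations.}
The first one replaces the lines of a fan with narrow copies of other fans.

\begin{lemma}[\emph{grafting}]\label{graft}
Let $\de,\de'\in(0,1]$, $H,M>0$, and let $B\ge(H+1)/\de$ be an integer. Let $\ell,\ell^0,\dots,\ell^{B-1}$ be fans and $G,G^0,\dots,G^{B-1}$ shadings by subsets of $[0,M]$. Assume that $|\ell^j_w|\le H$ on $[0,M]$ for all $j,w$. For $v=(j+w)/B$, where $j\in\{0,\dots,B-1\}$ and $0\le w<1$, put
\[
\tilde\ell_v=\ell_{j/B}+\frac1B\ell^j_w\,,\qquad \tilde G_v=G_{j/B}\cup G^j_w\,.
\]
Then $\tilde\ell$ is a fan, $|\tilde\ell_v-\ell_{j/B}|\le1$ on $[0,M]$, and
\[
\area\Bigl(\tilde\ell,\tilde G,\frac{\de'}B\Bigr)\le\area(\ell,G,\de)+\frac1B\sum_{j=0}^{B-1}\area(\ell^j,G^j,\de')\,.
\]
\end{lemma}

\begin{proof}
The slope of $\tilde\ell_v$ is $v$, and $H/B\le1$. Let $t\in\tilde G_v$ and $|x-\tilde\ell_v(t)|<\de'/B$. If $t\in G_{j/B}$, then $|x-\ell_{j/B}(t)|<(H+1)/B\le\de$, so $(t,x)\in U(\ell,G,\de)$. If $t\in G^j_w$, then $(t,x)$ is sent into $U(\ell^j,G^j,\de')$ by the affine map $(t,x)\mapsto\bigl(t,B(x-\ell_{j/B}(t))\bigr)$, which multiplies areas by $B$.
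\end{proof}

The second operation brings all segments into a bounded region.

\begin{lemma}[\emph{folding}]\label{fold}
Let $\de\in(0,1]$ and $L\ge1$. Let $\ell$ be a fan and $G$ a shading such that $G_v\subset[\tau_v,\tau_v+1]$, where $\tau_v$ takes finitely many values. Then there are numbers $s_v,y_v$, with $s_v$ depending on $\tau_v$ only, such that the translates
\[
\tilde\ell_v(t)=\ell_v(t+s_v)-y_v\,,\quad \tilde G_v=G_v-s_v\,,\quad \tilde\tau_v=\tau_v-s_v
\]
satisfy $\bigl(\tilde\tau_v,\tilde\ell_v(\tilde\tau_v)\bigr)\in[0,L)^2$ for all $v$, and
\[
\area(\tilde\ell,\tilde G,\de)\le\Bigl(1+\frac2L\Bigr)^2\area(\ell,G,\de)\,.
\]
\end{lemma}

\begin{proof}
Given $z\in[0,L)^2$, let $(s_v,y_v)$ be the point of $z+L\Z^2$ for which $(\tau_v,\ell_v(\tau_v))\in(s_v,y_v)+[0,L)^2$. The $v$-th member of the union $U=U(\ell,G,\de)$ lies in $(s_v,y_v)+\Pi$, where $\Pi=[0,L+1]\times[-1,L+2]$. Hence
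\[
\area(\tilde\ell,\tilde G,\de)\le\sum_{p\in z+L\Z^2}|U\cap(p+\Pi)|\,.
\]
The average of the right-hand side over $z$ equals $|U|\,|\Pi|/L^2$, and $|\Pi|<(L+2)^2$. So some $z$ is suitable.
\end{proof}

\begin{corollary}\label{bounded}
For all $\de\in(0,1]$ and $L\ge1$ there is a fan such that $|\ell_v(0)|\le L$ for all $v$, and $\area(\ell,[0,1],\de)\le(1+\frac3L)^2F(\de)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{fold} to a nearly optimal fan, with $G_v=[0,1]$ and $\tau_v=0$. All $s_v$ are then equal, and one common translation restores the interval $[0,1]$.
\end{proof}

\section{Multi-step constructions, and the constant}
\label{sect3}

\emph{A digression on digits.}
Let $B\ge2$ and $m\ge1$ be integers. Every $v\in[0,1)$ has a unique expansion
\[
v=\sum_{i=0}^{m-1}B^{-i}u_i+B^{-m}w\,,\qquad
u_i\in\Bigl\{0,\frac1B,\dots,\frac{B-1}B\Bigr\}\,,\quad 0\le w<1\,.
\]
Given a fan $\ell$, we define for $k=0,\dots,m$
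\begin{equation}\label{digits}
\Lambda_{v,k}(s)=\sum_{i=k}^{m-1}B^{-i}\ell_{u_i}(s-i)+B^{-m}w\,(s-m)\,,
\end{equation}
and we put
\[
\Lambda_v=\Lambda_{v,0}\,,\qquad \ell^{(m)}_v(t)=\frac1m\Lambda_v(mt)\,.
\]
Both $\Lambda$ and $\ell^{(m)}$ are fans. If $|\ell_u(0)|\le L$ for all $u$, then
\begin{equation}\label{tail}
|\Lambda_{v,k}(s)|\le B^{-k}(2L+m)\quad\text{for }0\le s\le m\,,
\end{equation}
because $\sum_{i\ge k}B^{-i}\le2B^{-k}$ and $\sum_{i=k}^{m-1}B^{-i}u_i+B^{-m}w\le B^{-k}$. In particular, $|\ell^{(m)}_v|\le1+2L/m$ on $[0,1]$.

\emph{Back to areas.}
We call $(\ell,B,\al)$ a \emph{seed} if $\ell$ is a fan, $B$ is an integer, and for some $L\ge0$ and $\de\in(0,1]$,
\[
|\ell_v(0)|\le L\ \text{ for all }v\,,\qquad B\ge\frac{2L+5}\de\,,\qquad \al=\area(\ell,[0,1],\de)\,.
\]

\begin{lemma}\label{power}
For every seed and every $m\ge1$,
\[
\area\Bigl(\ell^{(m)},[0,1],\frac{B^{-m}}m\Bigr)\le\frac\al m\,.
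\]
\end{lemma}

\begin{proof}
By \eqref{dilate} it suffices to show that $\area(\Lambda,[k,k+1],B^{-m})\le\al$ for $k=0,\dots,m-1$. For $k\le s\le k+1$ we have
\[
|\Lambda_{v,k+1}(s)|\le B^{-k}\sum_{i=1}^\infty B^{-i}(L+i)\le B^{-k-1}(2L+4)\,.
\]
Put $\Sigma(s)=\sum_{i<k}B^{-i}\ell_{u_i}(s-i)$. If $|x-\Lambda_v(s)|<B^{-m}$, then
\[
|x-\Sigma(s)-B^{-k}\ell_{u_k}(s-k)|<B^{-k-1}(2L+5)\le B^{-k}\de\,.
\]
Thus $\bigl(s-k,B^k(x-\Sigma(s))\bigr)\in U(\ell,[0,1],\de)$. For given $u_0,\dots,u_{k-1}$ this confines $(s,x)$ to a set of area $B^{-k}\al$, and there are $B^k$ choices of these digits.
\end{proof}

\begin{proposition}\label{limit}
$\displaystyle \lim_{\de\to0}F(\de)\log\frac1\de=\inf\al\log B<\infty$, the infimum being taken over all seeds.
\end{proposition}

\begin{proof}
Fix a seed. Given a small $\rho$, take the largest $m$ such that $B^{-m}/m\ge\rho$. Then $m\log B\sim\log\frac1\rho$ as $\rho\to0$, and $F(\rho)\le\al/m$ by Lemma \ref{power}. Therefore
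\[
\limsup_{\rho\to0}F(\rho)\log\frac1\rho\le\inf\al\log B\,.
\]
On the other hand, for all $L\ge1$ and $\de\in(0,1]$, Corollary \ref{bounded} gives
\[
\inf\al\log B\le\Bigl(1+\frac3L\Bigr)^2F(\de)\log\Bigl\lceil\frac{2L+5}\de\Bigr\rceil<\infty\,.
\]
We take the lower limit as $\de\to0$, and then let $L\to\infty$.
\end{proof}

In the rest of the paper $c$ denotes this limit. It will turn out to be the constant of Sect.~\ref{sect1}.

The next construction gives the upper bound on $c$. In addition, all of its sections are small, which is needed in Sect.~\ref{sect4}.

\begin{lemma}\label{ternary}
Take $B=3$ and $\ell_v(t)=vt$. Then $|\ell^{(m)}_v|\le1$ on $[0,1]$, and

(a) $\displaystyle\area\bigl(\ell^{(m)},[0,1],3^{-m}m^{-2}\bigr)\le\frac1m\Bigl(\frac58+\frac2m\Bigr)$;

(b) $\displaystyle\area\bigl(\ell^{(m)},G,3^{-m}m^{-2}\bigr)\le\frac3m|G|$ for every Borel set $G\subset[0,1]$.
\end{lemma}

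\begin{proof}
The first claim is \eqref{tail} with $L=0$. Let $s=k+y$, where $k\in\{0,\dots,m-1\}$ and $0\le y\le1$. Since $u_i\le\frac23$ and $3^{-m}w\le\frac23\sum_{i\ge m}3^{-i}$, we have
\[
0\le-\Lambda_{v,k+1}(s)\le\frac23\sum_{i=1}^\infty3^{-k-i}(i-y)=3^{-k}\Bigl(\frac12-\frac y3\Bigr)\,.
\]
Fixing $u_0,\dots,u_k$, we see that the numbers $\Lambda_v(s)$, $0\le v<1$, are covered by $3^{k+1}$ intervals of total length $\frac32-y$.

The term with $i=k$ in \eqref{digits} lies in $[0,\frac23\,3^{-k}y]$. Fixing only $u_0,\dots,u_{k-1}$, we see that the same numbers are also covered by $3^k$ intervals of total length $\frac12+\frac y3$.

In both cases there are at most $3^m$ intervals. So the section of $U(\Lambda,[0,m],3^{-m}/m)$ at $s$ has measure at most
\[
\min\Bigl(\frac12+\frac y3,\ \frac32-y\Bigr)+\frac2m\,.
\]
This minimum is piecewise linear, with values $\frac12,\frac34,\frac12$ at $y=0,\frac34,1$. Its mean is $\frac58$ and its maximum is $\frac34$. Shrinking both coordinates by the factor $m$ gives (a) and (b).
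\end{proof}

\begin{proposition}\label{numbers}
$\frac12\le c\le\frac58\log3$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma \ref{ternary}(a). For the lower bound we repeat C\'ordoba's computation. Given a fan and $n\ge2$, let
\[
P_j=\Bigl\{(t,x):0\le t\le1,\ |x-\ell_{j/n}(t)|<\frac1{2n}\Bigr\}\,,\qquad j=0,\dots,n-1\,.
\]
Then $|P_j|=\frac1n$, and $|P_i\cap P_j|\le\frac1{n|i-j|}$ for $i\ne j$. The sum $f$ of the indicators of these sets satisfies $\int f=1$ and $\int f^2\le3+2\log n$. By the Cauchy--Schwarz inequality, $F(\frac1{2n})\ge1/(3+2\log n)$.
\end{proof}

\section{Shifted and incomplete segments, based on Lemma \ref{graft}}
\label{sect4}

In the definition of $F$ all segments lie over the same interval. In a Besicovitch set they may be shifted along their own lines. Moreover, in Sect.~\ref{sect5} we shall discard a small part of them. We now show that neither change lowers the constant.

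A \emph{pattern of order $n$} consists of a fan $\ell$, numbers $\tau_v$, and a shading $G$ with $G_v\subset[\tau_v,\tau_v+1]$, such that $\tau_v$ and $G_v$ are constant on each interval $\frac jn\le v<\frac{j+1}n$. Its \emph{area} is $\area(\ell,G,\frac1n)$, and its \emph{defect} is $\int_0^1(1-|G_v|)\,dv$.

\begin{proposition}\label{transfer}
Consider a sequence of patterns whose orders $n$ tend to infinity and whose defects tend to zero. Then their areas $a$ satisfy $\liminf a\log n\ge c$.
\end{proposition}

We shall extend all segments of a pattern to one common interval by grafting. The following lemma supplies the fans to be grafted.

\begin{lemma}\label{fill}
For all $M\ge1$ and $\eps\in(0,1]$ there is an integer $H$ such that the following holds for all large $n$.

(a) For every interval $J\subset[0,M]$, of any length $h\ge0$, there is a fan $\ell$ bounded in absolute value by $H$ on $[0,M]$ such that
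\[
\area(\ell,J,n^{-h-2\eps})\le\frac{(c+\eps)(h+\eps)}{\log n}\,.
\]

(b) There is a fan $\ell$ bounded in absolute value by $H$ on $[0,M]$ such that, for every Borel set $D\subset[0,M]$,
\[
\area(\ell,D,n^{-\eps})\le\frac{12M|D|}{\eps\log n}\,.
\]
\end{lemma}

\begin{proof}
Choose $L'\ge1$ with $(1+3/L')^2c<c+\eps$, and an integer $H\ge(M+1)L'+M$.

(a) Put $h'=h+\eps$, so that $\eps\le h'\le M+1$. By Corollary \ref{bounded} and Prop.~\ref{limit}, there is a fan such that $|\ell_v(0)|\le L'$ and
\[
\area(\ell,[0,1],n^{-h'})\le\frac{c+\eps}{h'\log n}\,.
\]
This holds for large $n$ uniformly in $h$, because $n^{-h'}\le n^{-\eps}$. Apply \eqref{dilate} with the factor $h'$, taking for $s$ the left end of $J$. The new fan is bounded by $h'L'+M\le H$ on $[0,M]$. The new shading contains $J$. The new thickness is $h'n^{-h'}$, which is at least $n^{-h-2\eps}$ once $n^{-\eps}\le\eps$.

(b) Use Lemma \ref{ternary}(b) with $m=\lfloor\frac\eps3\log n\rfloor$, and dilate by the factor $M$. We have $3^{-m}m^{-2}\ge e^{-3m}\ge n^{-\eps}$, and $m\ge\frac\eps4\log n$ for large $n$.
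\end{proof}

\begin{proof}[Proof of Prop.~\ref{transfer}]
Passing to a subsequence, we may assume that $a\log n\to\gamma<\infty$, and we must show that $\gamma\ge c$. Fix $L\ge1$ and $\eps\in(0,1]$. Put $M=L+1$, and take $H$ from Lemma \ref{fill}. Throughout the proof $n$ is large in terms of $L$ and $\eps$.

Lemma \ref{fold} turns our pattern into a pattern $(\ell,\tau,G)$ of the same order $n$ and the same defect $\eta$, such that
\[
0\le\tau_v<L\,,\qquad \area\Bigl(\ell,G,\frac1n\Bigr)\le\Bigl(1+\frac2L\Bigr)^2a\,.
\]

Put $B=(H+2)n$. Fix $j\in\{0,\dots,B-1\}$, and let $v=j/B$. The set $[0,M]\setminus G_v$ is covered by the three sets
\[
J_1=[0,\tau_v]\,,\qquad J_2=[\tau_v+1,M]\,,\qquad D_j=[\tau_v,\tau_v+1]\setminus G_v\,.
\]
The lengths $h_1,h_2$ of the two intervals satisfy $h_1+h_2=L$. Lemma \ref{fill} provides a fan for each of the three sets. We combine them by two applications of Lemma \ref{graft}.

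First, graft $B_2=\lceil(H+1)n^{h_2+2\eps}\rceil$ copies of the fan for $D_j$ onto the fan for $J_2$. The result is bounded by $H+1$ on $[0,M]$. Second, graft $B_1=\lceil(H+2)n^{h_1+2\eps}\rceil$ copies of this result onto the fan for $J_1$. We obtain a fan $\ell^j$, again bounded by $H+1$, with the constant shading $G^j=J_1\cup J_2\cup D_j$. Its thickness is
\[
\frac{n^{-\eps}}{B_1B_2}\ge\frac{n^{-L-5\eps}}{(H+3)^2}\ge n^{-L-6\eps}\,,
\]
and therefore
\[
\area(\ell^j,G^j,n^{-L-6\eps})\le\frac1{\log n}\Bigl((c+\eps)(L+2\eps)+\frac{12M}\eps|D_j|\Bigr)\,.
\]

Now graft $\ell^0,\dots,\ell^{B-1}$ onto $\ell$. Our choice of $B$ permits this, with $\de=1/n$ and with $H+1$ in place of $H$. The resulting shading is $[0,M]$ for every slope. The resulting thickness is $n^{-L-6\eps}/B\ge Mn^{-M-7\eps}$. The mean of $|D_j|$ over $j$ equals $\eta$, since $n$ divides $B$. Shrinking by the factor $M$ according to \eqref{dilate}, we get
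\[
M^2F(n^{-M-7\eps})\log n\le\Bigl(1+\frac2L\Bigr)^2a\log n+(c+\eps)(L+2\eps)+\frac{12M}\eps\,\eta\,.
\]
In the limit along our sequence, by Prop.~\ref{limit},
\[
\frac{cM^2}{M+7\eps}\le\Bigl(1+\frac2L\Bigr)^2\gamma+(c+\eps)(L+2\eps)\,.
\]
Let $\eps\to0$. Since $M=L+1$, the terms $cL$ cancel, and $c\le(1+\frac2L)^2\gamma$. Finally let $L\to\infty$.
\end{proof}

\section{Lower bounds based on Sect.~\ref{sect4}}
\label{sect5}

Directions are elements of $\R/\pi\Z$. Given a measurable set $E\subset\R^2$ and $\de>0$, let $E^-$ be the closed set of all points whose open $\de$-disc lies in $E$. We call $E$ \emph{$(\de,\eta)$-rich} if there are unit segments $S_\theta$, one of each direction $\theta$, and a Borel function $g$ such that
\[
\len(S_\theta\setminus E^-)\le g(\theta)\ \text{ for all }\theta\,,\qquad \frac1\pi\int_0^\pi g(\theta)\,d\theta\le\eta\,.
\]

\begin{proposition}\label{rich}
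For every sequence of $(\de,\eta)$-rich sets $E$ with $\de\to0$ and $\eta\to0$,
\[
\liminf|E|\log\frac1\de\ge\pi c\,.
\]
\end{proposition}

\begin{proof}
We may assume that $|E|\log\frac1\de\to\gamma<\infty$; then $|E|\to0$. Fix an integer $q\ge4$ and put
\[
\si=\frac\pi q\,,\qquad \beta=\si-\arctan\si>0\,,\qquad r=\frac\de2\,,\qquad n=\Bigl\lceil\frac{2q}r\Bigr\rceil\,.
\]
We shall divide the directions into $q$ sectors, share out $E$ among them, and turn one sector into a pattern.

\emph{Sectors.}
Consider the directions
\[
\theta_{ij}=\theta_0+i\si+\arctan\frac{\si j}n\,,\qquad 0\le i<q\,,\quad 0\le j<n\,.
\]
By averaging we can choose $\theta_0$ so that $\sum_{i,j}g(\theta_{ij})\le qn\eta$. Write $S_{ij}$ for $S_{\theta_{ij}}$. Two of these segments with different $i$ form an angle of at least $\beta$.

\emph{Sharing out the area.}
Partition the plane into half-open squares of side $r$, and let $\mathcal Q$ consist of the squares that meet $E^-$. They lie in $E$, since $r\sqrt2<\de$; so $\#\mathcal Q\le|E|/r^2$. If two segments $S,S'$ form an angle of at least $\beta$, then the part of $S$ within distance $r\sqrt2$ of $S'$ has length at most $2\sqrt2\,r/\sin\beta$. Also, $\len(S'\cap Q)\le r\sqrt2$ for each square $Q$. Hence
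\begin{equation}\label{cross}
\sum_{Q\in\mathcal Q}\len(S\cap Q)\,\len(S'\cap Q)\le\frac{4r^2}{\sin\beta}\,.
\end{equation}

Put $m_i(Q)=\sum_j\len(S_{ij}\cap Q)$, and assign each $Q\in\mathcal Q$ to an index $i(Q)$ for which $m_i(Q)$ is largest. Fix an index $i$ that receives at most $\#\mathcal Q/q$ squares, and let $D$ be the union of these squares. Then $|D|\le|E|/q$. By \eqref{cross},
\[
\sum_{Q:\,i(Q)\ne i}m_i(Q)^2\le\sum_{i'\ne i}\,\sum_{Q\in\mathcal Q}m_i(Q)\,m_{i'}(Q)\le\frac{4qn^2r^2}{\sin\beta}\,.
\]
A point outside $D$ lies either outside $E^-$ or in a square assigned to another index. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{lost}
\frac1n\sum_{j=0}^{n-1}\len(S_{ij}\setminus D)\le q\eta+2\sqrt{\frac{q|E|}{\sin\beta}}\longrightarrow0\,.
\end{equation}

\emph{The pattern.}
Take Cartesian coordinates whose first axis has direction $\theta_0+i\si$. The segment $S_{ij}$ has slope $\si j/n$, and its projection to this axis has length at least $\lambda=(1+\si^2)^{-1/2}$. Apply the linear map
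\[
\Phi(t,x)=\Bigl(\frac t\lambda,\frac x{\lambda\si}\Bigr)\,.
\]
The segment $\Phi(S_{ij})$ has slope $j/n$ and contains a subsegment $S'_j$ whose projection has length $1$. For $\frac jn\le v<\frac{j+1}n$, let $[\tau_v,\tau_v+1]$ be this projection, let $G_v$ be the projection of $S'_j\cap\Phi(D)$, and let $\ell_v$ be the line of slope $v$ through the left end of $S'_j$. This is a pattern of order $n$. Its defect is at most $1/\lambda$ times the left-hand side of \eqref{lost}, and so tends to zero.

Every point of $U(\ell,G,\frac1n)$ is within vertical distance $2/n$ of $\Phi(D)$. Its preimage is therefore within distance $2\lambda\si/n\le r/q$ of $D$. As $D$ is a union of squares of side $r$, we get
\[
\area\Bigl(\ell,G,\frac1n\Bigr)\le\frac1{\lambda^2\si}\Bigl(1+\frac2q\Bigr)^2|D|
\le\Bigl(1+\frac{\pi^2}{q^2}\Bigr)\Bigl(1+\frac2q\Bigr)^2\frac{|E|}\pi\,.
\]
Since $\log n\sim\log\frac1\de$, Prop.~\ref{transfer} yields $\pi c\le(1+\pi^2/q^2)(1+2/q)^2\gamma$. Now let $q\to\infty$.
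\end{proof}

A needle of zero width also sweeps a rich set, if the number of its moves is limited.

\begin{corollary}\label{moves}
$\liminf_{n\to\infty}N(n)\log n\ge\pi c$.
\end{corollary}

\begin{proof}
Let $E$ be the set swept in a reversal with at most $n$ moves, $n$ large. Put $\eps=1/\log n$ and $\psi=\eps/n$. Every direction $\theta$ is attained by the needle; let $S_\theta$ be one of its positions with this direction.

At most $n+1$ directions occur at the beginning or the end of a move. For $\theta$ within $\psi$ of one of them we put $g(\theta)=1$. These $\theta$ form a set of measure at most $2(n+1)\psi$.

For any other $\theta$, the position $S_\theta$ occurs during a rotation about some point $O\in S_\theta$, and this rotation extends through an angle of at least $\psi$ on each side of $S_\theta$. Let $z\in S_\theta$ be at distance at least $\eps$ from $O$ and from both ends. If $|z'-z|<\eps\sin\psi$, then $|z'-O|<|z-O|+\eps$, and the angle $zOz'$ is less than $\psi$; hence $z'\in E$. So, with $\de=\eps\sin\psi$, we may put $g(\theta)=4\eps$.

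Thus $E$ is $(\de,\eta)$-rich with $\eta=O(\eps)$ and $\log\frac1\de\sim\log n$, and Prop.~\ref{rich} applies.
\end{proof}

\section{Upper bounds based on Sect.~\ref{sect3}}
\label{sect6}

Fix a seed $(\ell,B,\al)$ and an integer $q\ge4$. In this section
\[
\si=\tan\frac\pi q\le1\,,\qquad \de_m=m^{-5}B^{-m}\,,
\]
the integer $m$ is large, and the constants in $O(\cdot)$ depend only on the seed and on $q$. By Prop.~\ref{limit},
\begin{equation}\label{near}
q\si\al\log B\ \text{ is as close to }\pi c\text{ as we wish}
\end{equation}
for a suitable seed and all large $q$.

Let $Z_m$ be the closure of the union of the graphs of the functions $\si\ell^{(m)}_v$, $0\le v<1$, over $[0,1]$. By \eqref{tail},
\begin{equation}\label{narrow}
Z_m\subset[0,1]\times[-2\si,2\si]\,.
\end{equation}
The set $Z_m$ contains a unit segment of every direction in $[0,\pi/q]$. Let $K^{(m)}$ be the union of the rotations of $Z_m$ about the origin through the angles $i\pi/q$, $0\le i<q$. It is a compact Besicovitch set, contained in the disc of radius $3$ about the origin.

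\begin{lemma}\label{sector}
The $\de_m$-neighbourhood of $Z_m$ has area at most $\si\al/m+O(\de_m)$.
\end{lemma}

\begin{proof}
A point $(t,x)$ of this neighbourhood satisfies, for some $v$,
\[
|x-\si\ell^{(m)}_v(t)|<\sqrt2\,\de_m\le\si\frac{B^{-m}}m\,.
\]
By Lemma \ref{power}, such points with $0\le t\le1$ fill an area of at most $\si\al/m$. By \eqref{narrow}, the remaining points fill an area $O(\de_m)$.
\end{proof}

In the next two lemmas the needle carries a $1\times\de$ rectangle, of which it is the midline. The value $\de=0$ is allowed.

\begin{lemma}[\emph{P\'al's join}]\label{join}
Let two parallel unit segments lie in a disc of radius $3$, and let $y$ be the distance between their lines. For every $X\ge1$ the needle can be brought from one to the other in four moves, with total rotation zero, so that for every $\de\le1$ the rectangle sweeps an area of at most $(2X+18)\de+4y/X$.
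\end{lemma}

\begin{proof}
Let $p$ be the midpoint of the second segment. Slide the needle until its midpoint is at distance $X$ from the projection of $p$ to the first line. Rotate it about the midpoint through the angle $\phi=\arctan(y/X)$, so that its line passes through $p$. Slide the midpoint to $p$, and rotate back.

Each slide has length at most $X+6$, and sweeps an area of at most $(X+7)\de$. During each rotation the rectangle stays in a box with sides $2$ and $\phi+\de$. Finally, $\phi\le y/X$.
\end{proof}

\begin{lemma}\label{motion}
There is a reversal of the needle in at most $5qB^m$ moves such that, for every $\de\le\de_m$, the rectangle sweeps an area of at most $q\si\al/m+O(m^{-2})$.
\end{lemma}

\begin{proof}
Let $0\le j<B^m$. The slopes $v\in[jB^{-m},(j+1)B^{-m})$ have the same digits $u_0,\dots,u_{m-1}$. By \eqref{digits}, the corresponding graphs have a common point over $t=1$. Placing an end of the needle at this point, we rotate it within $Z_m$ from slope $\si jB^{-m}$ to slope $\si(j+1)B^{-m}$. Call this the $j$-th rotation.

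For $j\ge1$, the final position of the $(j-1)$-th rotation is parallel to the initial position of the $j$-th. Suppose that their digits first differ at $u_k$. By \eqref{tail}, which remains true for $w=1$, the distance between the two lines is at most
\[
\frac\si m\cdot2B^{-k}(2L+m)\le4B^{-k}\,.
\]
Such $j$ is a multiple of $B^{m-k-1}$, so there are at most $B^{k+1}$ of them. Summing over $k$, we find that these distances add up to at most $4Bm$.

Perform all these rotations in order, in each of the $q$ rotated copies of $Z_m$. Connect consecutive rotations by Lemma \ref{join} with $X=m^3$. After the last rotation the needle has turned through $\pi$, and one more join returns it to its initial place. We have used $qB^m$ rotations and $qB^m$ joins.

During the rotations the rectangle stays in the $\de_m$-neighbourhood of $K^{(m)}$, whose area is bounded by Lemma \ref{sector}. The distances $y$ in all the joins add up to at most $q(4Bm+6)$. So the joins sweep an area of at most
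\[
qB^m(2m^3+18)\de_m+\frac{4q(4Bm+6)}{m^3}=O(m^{-2})\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The bounds on $c$ are Prop.~\ref{numbers}. For every Besicovitch set $K$, the set $K_\de$ is $(\de,0)$-rich. Hence $\liminf A(\de)\log\frac1\de\ge\pi c$ by Prop.~\ref{rich}.

Given a small $\de$, take the largest $m$ such that $\de_m\ge\de$. Then $m\log B\sim\log\frac1\de$. Applying Lemma \ref{sector} to the $q$ parts of $K^{(m)}$, we get
\[
\limsup_{\de\to0}A(\de)\log\frac1\de\le q\si\al\log B\,.
\]
By \eqref{near}, the limit exists and equals $\pi c$.

We turn to the last claim. Let a Besicovitch set $K'$ and a number $\eps>0$ be given. By \eqref{near}, choose the seed and $q$ so that $q\si\al\log B<\pi c+\eps$ and $2\si<\eps$. By \eqref{narrow}, each rotated copy of $Z_m$ can be translated into the $\eps$-neighbourhood of a unit segment of $K'$. The union of these translates is a compact Besicovitch set $K''\subset K'_\eps$. By Lemma \ref{sector}, it satisfies $|K''_{2\rho}|\log\frac1\rho<\pi c+\eps$ for $\rho=\de_m/2$, if $m$ is large.

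Repeating this step, we obtain compact Besicovitch sets $K^\nu$ and numbers $\rho_\nu>0$ such that
\[
K^{\nu+1}\subset K^\nu_{\rho_\nu/2}\,,\qquad \rho_{\nu+1}\le\frac{\rho_\nu}2\,,\qquad
|K^\nu_{2\rho_\nu}|\log\frac1{\rho_\nu}<\pi c+\frac1\nu\,.
\]
The closures of the sets $K^\nu_{\rho_\nu}$ decrease. Their intersection $K$ is compact, and contains a unit segment of every direction, namely a limit of such segments in the sets $K^\nu$. Since $K_{\rho_\nu}\subset K^\nu_{2\rho_\nu}$, we have $\liminf|K_\de|\log\frac1\de\le\pi c$. The opposite inequality follows from $|K_\de|\ge A(\de)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The set swept in a reversal of a $1\times\de$ rectangle is $(\de/2,\de)$-rich. So Prop.~\ref{rich} gives the lower bound for $R$. Corollary \ref{moves} gives the lower bound for $N$.

For the upper bounds we apply Lemma \ref{motion}. In the case of $R(\de)$ we take the largest $m$ with $\de_m\ge\de$; then $m\log B\sim\log\frac1\de$. In the case of $N(n)$ we take the largest $m$ with $5qB^m\le n$; then $m\log B\sim\log n$. Both upper limits are thus at most $q\si\al\log B$, and \eqref{near} completes the proof.
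\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
After a shear, which preserves area, the pieces take the form
\[
\Bigl\{(t,x):0\le t\le1,\ |x-\mu_j(t)|\le\frac{1-t}{2n}\Bigr\}\,,\qquad j=0,\dots,n-1\,,
\]
where $\mu_j$ is an arbitrary affine function of slope $(j+\frac12)/n$. Taking these functions from a fan, we see that $T(n)\le F(1/n)$.

Conversely, let $\mu_0,\dots,\mu_{n-1}$ and $\eps\in(0,1)$ be given. For $\frac jn\le v<\frac{j+1}n$, let $\ell_v$ have slope $v$ and agree with $\mu_j$ at $t=1-\eps$. Then
\[
|\ell_v(t)-\mu_j(t)|\le\frac{1-\eps-t}{2n}\quad\text{for }0\le t\le1-\eps\,.
\]
So the union of the pieces contains $U\bigl(\ell,[0,1-\eps],\frac\eps{2n}\bigr)$. By \eqref{dilate} and the monotonicity of $F$,
\[
(1-\eps)^2F\Bigl(\frac\eps{2n}\Bigr)\le T(n)\le F\Bigl(\frac1n\Bigr)\,.
\]
Multiply by $\log n$, apply Prop.~\ref{limit}, and let $\eps\to0$.
\end{proof}

\end{document}
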